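# Lifting a slit: a short proof of the ray decomposition for criniferous entire maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardo-Simón described the escaping set of a criniferous Eremenko–Lyubich function with no asymptotic values in its Julia set. It is a union of overlapping rays indexed by signed addresses, with inverse branches along the rays that are locally constant in the address. We give a short proof. The rays, their overlaps and the inverse branches all come from one lifting lemma for the Riemann map of a slit domain. The proof also removes two additional hypotheses under which the inverse branches were previously constructed.

## 1. The theorem

### Definitions

Let $f\in\mathcal B$. That is, $f$ is transcendental entire and the closure $S(f)$ of its set of critical and asymptotic values is bounded. Write $J(f)$ and $I(f)$ for its Julia and escaping sets, and $\hat A=A\cup\{\infty\}$. A point is *precritical* if it is a critical point of some iterate.

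An *arc to $\infty$* is an injective curve $\gamma\colon[0,\infty)\to\mathbb C$ tending to $\infty$. We orient it towards $\infty$ and identify it with its image. It is a *ray tail* if every $f^n\circ\gamma$ is an arc to $\infty$ and $f^n\to\infty$ uniformly on $\gamma$. A *dynamic ray* is a maximal injective curve $(0,\infty)\to I(f)$ whose restrictions to the intervals $[x,\infty)$ are ray tails. The function $f$ is *criniferous* if every escaping point has an iterate on a ray tail.

As in [BR], fix a disc $D=\{|z|<R\}\supset S(f)\cup\{f(0)\}$ so large that
$$|zf'(z)|\ge 2|f(z)|\quad\text{whenever } f(z)\notin D; \tag{1}$$
see [EL, Lemma 1]. Fix an arc $\delta$ to $\infty$ that meets $\overline D$ exactly in its endpoint and satisfies $f(\delta)\subset D$. Put $W=\mathbb C\setminus(\overline D\cup\delta)$. The components of $f^{-1}(W)$ are the *fundamental domains*. We write $F<F'$ if $\delta,F,F'$ tend to $\infty$ in anticlockwise order.

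An *address* is a sequence $s=F_0F_1\ldots$ of fundamental domains, and $\sigma$ is the shift. Let $J_s$ be the set of $z$ such that, for every $n\geq0$, $f^n(z)$ lies in the unbounded component of $F_n\setminus\overline D$. The set $\operatorname{Addr}(f)=\{s:J_s\neq\emptyset\}$ of *admissible* addresses is ordered lexicographically. So is the set of *signed addresses*
$$\operatorname{Addr}(f)_\pm=\operatorname{Addr}(f)\times\{-,+\},$$
with $(s,-)<(s,+)$. We put $\sigma(s,*)=(\sigma s,*)$.

### Statement

**Theorem.** *Let $f\in\mathcal B$ be criniferous, with no asymptotic value in $J(f)$. There are curves $\Gamma(a)$ and ray tails $\gamma^n_a$, for $a\in\operatorname{Addr}(f)_\pm$ and $n\ge0$, with the following properties.*

**(a) Rays.** *Each $\Gamma(a)$ is a dynamic ray, possibly together with its endpoint, and*
$$I(f)=\bigcup_a\Gamma(a),\qquad \Gamma(a)=\bigcup_n\gamma_a^n,\qquad \gamma^n_a\subset\gamma_a^{n+1}.$$
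*Moreover $\gamma^0_{(s,-)}=\gamma^0_{(s,+)}\subset J_s$, and $f\colon\gamma_a^{n+1}\to\gamma^n_{\sigma a}$ is a bijection.*

**(b) Overlaps.** *Each $z\in I(f)$ lies on $\Gamma(a)$ for exactly $\prod_{j\ge0}\deg(f,f^j(z))<\infty$ signed addresses $a$ of each sign. Each $\gamma_a^n$ contains finitely many precritical points.*

*Let $\beta$ be a maximal subarc of $\Gamma(a)$ without precritical points. There is exactly one $b\ne a$ such that $\Gamma(b)$ meets $\beta$, and $\Gamma(a)\cap\Gamma(b)$ consists of $\beta$ and the precritical points bounding it in $\Gamma(a)$. The signs of $a$ and $b$ are opposite. Their addresses differ in finitely many entries, and in none if $\beta$ is the terminal piece of $\Gamma(a)$.*

**(c) Inverse branches.** *There are sets $\tau_n(a)\supset\gamma_a^n$ on which $f$ and $f^n$ are injective. Each consists of a simply connected domain $U$ and at most one ray tail in $\overline U$. Either $U$ contains $\gamma^n_a$, or $U$ contains a collar along its whole left side (sign $+$) or its whole right side (sign $-$).*

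*For each $n$, every $a$ lies in an open interval of signed addresses on which the set $\tau_n(\cdot)$ is constant. Hence so is the inverse branch*
$$f_a^{-1,[n]}=(f|_{\tau_n(a)})^{-1}\colon f(\tau_n(a))\to\tau_n(a).$$

Here a *collar* along $\gamma$ is the image of $[0,\infty)\times(0,1)$ under a continuous injection of $[0,\infty)\times[0,1)$ that extends $\gamma$.

This is [P1, Theorem 1.2], with its terms made precise as in the body of that paper. (We refer throughout to the arXiv version.) In particular:

- Rays may include an endpoint, and the tails increase with $n$, as in [P1, Theorem 3.8]. The reverse inclusion printed in Theorem 1.2 there is a misprint.
- The "neighbourhoods" $\tau_n(a)$ need not be open, as in [P1, §4]. This is unavoidable. The map $\cosh$ satisfies the hypotheses, and it is not injective near its escaping critical point $0$.

### Previous work and what is new

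Finite compositions of finite-order functions in $\mathcal B$ are criniferous [RRRS]. Benini and Rempe [BR] organised the escaping set by addresses when the postsingular set $P(f)$ is bounded. Signed addresses and the theorem above are due to Pardo-Simón [P1], who applied them in [P2]. Hers is the only proof I know. It has three stages.

1. The basic sets near $\infty$ are shown to be arcs, using Curry's theorem on indecomposable continua and the theory of composants. The later version of this step for disjoint-type maps [PR, §2] uses the same tools.
2. The rays are extended one critical point at a time. Their overlaps are found by a second induction.
3. The inverse branches are built from a hierarchy of domains called fundamental hands. This stage [P1, §4] has two standing assumptions that are absent from the statement of Theorem 1.2: $S(f)\cap I(f)$ is finite, and $P(f)\setminus I(f)$ is bounded.

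We replace the first stage by a direct argument that needs no indecomposable continua. We replace the other two by a single construction: slit $W$ along an arc, and lift the Riemann map of the slit domain under $f^n$. The boundary values of the lifts are the rays. Counting the lifts gives the overlaps, and their images are the sets $\tau_n(a)$. Neither additional assumption is needed, so the theorem is proved under its stated hypotheses. No result of [P1] is used.

Turning consistently left or right at critical points is the idea of [P1] and, for polynomials, of [GM, Appendix A]. Step 3 of Lemma 1 is Rempe's argument [R, Proposition 5.9]. The Baire argument in Step 4 proves a special case of Kuratowski's theorem on points of irreducibility. That only asymptotic values obstruct the lifting of paths is classical.

## 2. Background

We use the inclusion $I(f)\subset J(f)$ from [EL], and the following result, which is also the starting point of [P1]. It holds for every $f\in\mathcal B$ and says nothing about curves or critical points.

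**Theorem BR** [BR, Theorem 2.5].

1. *If $J_s\ne\emptyset$, then $J_s$ contains an escaping point.*
2. *Any two closed, unbounded, connected subsets of $J_s$ are nested. If they are different, then $f^n\to\infty$ uniformly on the smaller one.*

We also use boundary bumping [N, Theorem 5.6]: if $E$ is a proper subset of a continuum, then the closure of each component of $E$ meets the relative boundary of $E$. The rest of this section recalls standard facts about fundamental domains; compare [BR, §2].

**Branches.** Each component $T$ of $f^{-1}(\mathbb C\setminus\overline D)$ is a universal cover of $\mathbb C\setminus\overline D$ and omits $0$. The fundamental domains in $T$ are ordered like $\mathbb Z$, so there is no least or greatest fundamental domain. Each fundamental domain $F$ misses $\delta$, and $f\colon F\to W$ has a conformal inverse $\psi_F$. We have $\psi_F(z)\to\infty$ if and only if $z\to\infty$. Hence, for a word $w=F_0\ldots F_{n-1}$, the branch
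$$\psi_w=\psi_{F_0}\circ\dots\circ\psi_{F_{n-1}}$$
of $f^{-n}$ is defined at all sufficiently large points of $W$.

**Expansion.** Let $L$ be a branch of the logarithm on $W$. It is bounded on bounded sets, since $L(W)$ lies between a lift of $\delta$ and its translate by $2\pi i$. Put $\rho(z,z')=|L(z)-L(z')|$. If $z,z'$ lie in a connected subset of $F\cap W$, then
$$\rho(f(z),f(z'))\ge2\rho(z,z'). \tag{2}$$
Indeed, $\psi_F=G\circ L$, where $G\colon\{\operatorname{Re}\zeta>\log R\}\to T$ satisfies $f\circ G=\exp$. By (1), $\log G$ is $\frac12$-Lipschitz. On the given connected set, the two logarithms $L$ and $(\log G)\circ L\circ f$ differ by a constant.

**Order.** For disjoint arcs $A,B$ to $\infty$ in $\mathbb C\setminus\delta$, write $A<B$ if $\delta,A,B$ tend to $\infty$ in anticlockwise order. Equivalently, when $A$ and $B$ are joined in $\mathbb C\setminus\delta$ to form a Jordan curve through $\infty$, the side to the left of $A$ misses $\delta$. If $A<B$ lie in $W$ and we join them in $W$, this side lies in $W$, and its image under $\psi_F$ again misses $\delta$. So $\psi_F$ preserves the relation $<$.

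From now on, $f$ satisfies the hypotheses of the theorem.

## 3. Arcs away from the singular values

The set
$$X=\{z:|f^n(z)|\ge2R\text{ for all }n\ge0\}$$
is closed and forward invariant. It lies in $W$ and contains no precritical point. Each $z\in X$ has an address, given by $f^n(z)\in F_n$, and each entry of this address is locally constant on $X$. So the set $X_s$ of points of $X$ with address $s$ is closed, and $f$ embeds $\hat X_s$ in $\hat X_{\sigma s}$, fixing $\infty$.

Let $Y\subset\hat X_s$ be a continuum containing $\infty$. By boundary bumping, each component $A$ of $Y\setminus\{\infty\}$ is unbounded. It is closed, and it lies in $J_s$ because $f^n(A)$ is an unbounded connected subset of $F_n\setminus\overline D$. By Theorem BR there is at most one such component, and we obtain:

> **(Nesting)** Any two continua in $\hat X_s$ that contain $\infty$ are nested. If they are different, the smaller one lies in $I(f)\cup\{\infty\}$.

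Define $K_s\subset\mathbb C$ by letting $\hat K_s$ be the component of $\infty$ in $\hat X_s$. The sets $K_s\subset J_s$ are closed, connected and pairwise disjoint, and $f(K_s)\subset K_{\sigma s}$.

**Lemma 1.** *Every escaping point has an iterate in some $K_s$. If $s$ is admissible, then so are $\sigma s$ and $ws$ for every word $w$. In that case $K_s$ is an arc to $\infty$, all its points except possibly the endpoint escape, and its subarc from any escaping point to $\infty$ is a ray tail. In particular $K_s\subset J(f)$.*

*Proof. Step 1: admissibility.* Let $z\in I(f)$. Since $f$ is criniferous, for large $n$ the point $f^n(z)$ is the endpoint of a ray tail in $X$. This tail lies in $K_u$, where $u$ is the address of $f^n(z)$.

If $K_u$ contains a ray tail, then so do $K_{\sigma u}$ and $K_{wu}$: apply $f$ to the tail, or $\psi_w$ to a far part of it. If $s$ is admissible, we may take $z\in J_s$ by Theorem BR, and then $u=\sigma^ns$. Thus $K_s$, $K_{\sigma s}$ and $K_{ws}$ are nonempty. Write $K=K_s$.

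*Step 2: each escaping $z\in K$ is the endpoint of a ray tail $\beta_z\subset K$.* By Step 1, some $f^n(z)$ is the endpoint of a ray tail $\beta\subset K_{\sigma^ns}$. The continuum $f^n(\hat K)$ contains both ends of the arc $\hat\beta$, so by nesting it contains $\hat\beta$. Pull $\beta$ back by the embedding $f^n|_{\hat K}$. Note that the tails $\beta_z$ are nested.

*Step 3: every nondegenerate continuum in $K$ contains an escaping point.* Fix $M\in\mathbb N$. By (2), the set $\{z\in K:|f^n(z)|\le M\}$ has $\rho$-diameter $O(2^{-n})$. These diameters are summable, so the points lying in infinitely many of these sets form a set of one-dimensional Hausdorff measure zero for $\rho$. Taking the union over $M$, the same holds for $K\setminus I(f)$. But a nondegenerate continuum has positive one-dimensional measure.

*Step 4: $K$ is an arc.* Suppose first that some $e\in K$ does not escape. Given $\varepsilon>0$, boundary bumping gives a nondegenerate continuum $E\subset K$ that contains $e$ and lies within distance $\varepsilon$ of it. By Step 3, $E$ contains an escaping point $z$. The continuum $E\cup\hat\beta_z$ contains $\infty$ and a non-escaping point, so by nesting it equals $\hat K$. Letting $\varepsilon\to0$, we obtain an increasing sequence of tails $\beta_z$ whose complements in $K$ shrink to $e$. Hence $K$ is an arc from $e$ to $\infty$, and all its other points escape.

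Now suppose that $K\subset I(f)$. We claim that $K=\beta_z$ for some $z$. Otherwise each $K\setminus\beta_z$ is nonempty. It is also connected, being a nested union of half-open arcs. The closures $Z_z$ of these sets in the sphere are nested continua, so they have a common point, which lies in some $\hat\beta_p$.

For every $z$, the continuum $Z_z\cup\hat\beta_p$ is not contained in $\hat\beta_z$, so by nesting it contains $\hat\beta_z$. Thus $\beta_z\setminus\beta_p\subset Z_z$, which means that $\beta_z\setminus\beta_p$ is nowhere dense in $K\setminus\beta_p$. As $z$ runs through a countable dense subset of $K$, these sets cover $K\setminus\beta_p$: given $q$, choose $z\notin\beta_q$, and then $q\in\beta_z$. This contradicts Baire's theorem. ∎

**Lemma 2.** *Let $u$ be admissible.*

1. *If $v>u$ is admissible, then $K_u<K_v$.*
2. *If a compact set $Q\subset\mathbb C$ misses $K_u$, then it misses $K_v$ for all $v$ that share sufficiently many initial entries with $u$.*

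*Proof.* If $u$ and $v$ have different first entries, the first claim is the definition of the order. The general case follows by induction, since each $\psi_F$ preserves $<$.

Suppose that $v_k$ shares $k$ initial entries with $u$ and that $K_{v_k}$ meets $Q$. A subsequence of the continua $\hat K_{v_k}$ converges, in the spherical Hausdorff metric, to a continuum $Y$ that contains $\infty$ and meets $Q$. Since $X$ is closed and address entries are locally constant, $Y\subset\hat X_u$. So $Y\subset\hat K_u$, a contradiction. ∎

## 4. Lifting a slit

Put $\Sigma=\{0\le\operatorname{Im}\zeta<1\}$, $\mathbb R_+=[0,\infty)$ and $\mathbb R_-=(-\infty,0]$. For $r>1$ put
$$Q_r=\{|\operatorname{Re}\zeta|\le r,\ 1/r\le\operatorname{Im}\zeta\le1\},\qquad V_r=\Sigma\setminus Q_r .$$
Thus $V_r$ consists of two half-strips joined by a thin rectangle along $\mathbb R$.

Let $u$ be admissible. The complement of $W\setminus K_u$ in the sphere is the disc $\overline D$ with the arc $\delta\cup\{\infty\}\cup K_u$ attached. By the theorems of Riemann and Carathéodory [Po, Chapter 2], there is a continuous map $h_u\colon\overline\Sigma\to\overline W$ with these properties:

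- It maps the open strip conformally onto $W\setminus K_u$, and the upper edge onto $\partial W$.
- It maps each of $\mathbb R_+$ and $\mathbb R_-$ homeomorphically onto $K_u$.
- It tends to $\infty$ at both ends of the strip.

Since $h_u$ preserves orientation, $\mathbb R_+$ corresponds to the left side of $K_u$, and $\mathbb R_-$ to the right side. By Lemma 2(1), for admissible $v\neq u$,
$$\operatorname{Re}h_u^{-1}\to+\infty\text{ along }K_v\text{ if }v>u,\qquad \operatorname{Re}h_u^{-1}\to-\infty\text{ along }K_v\text{ if }v<u. \tag{3}$$

Fix $n\ge0$. A *lift* of $h_u$ is a continuous map $\varphi$ from a relatively open subset of $\Sigma$ to $\mathbb C$ such that $f^n\circ\varphi=h_u$. Off $\mathbb R$, a lift is injective, and it is holomorphic by the inverse function theorem and removability of isolated singularities. So lifts obey the identity theorem, and continuation of a germ along $\mathbb R$ is unique.

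**Lemma 3.**

1. *If $x\in\mathbb R$ and $f^n(z)=h_u(x)$, there are exactly $\deg(f^n,z)$ germs of lifts at $x$ with value $z$.*
2. *Every germ of a lift at a real point extends to a lift $\varphi$ on $V_r$, for large $r$. There are unique words $w_+,w_-$ of length $n$ such that $\varphi=\psi_{w_\pm}\circ h_u$ where $\pm\operatorname{Re}\zeta>r$.*

*Proof.* Let $m=\deg(f^n,z)$. Choose a neighbourhood $N$ of $z$ on which $f^n$ is, in suitable coordinates, the $m$-th power map of a disc. Choose a half-disc $B\subset\Sigma$ centred at $x$ so small that
$$h_u(B\setminus\{x\})\subset f^n(N)\setminus\{h_u(x)\}.$$
Since $x$ lies on the edge of $B$, the set $B\setminus\{x\}$ is simply connected. So it carries exactly $m$ lifts with values in $N$, and they extend continuously by $x\mapsto z$. Every germ of a lift at a point of $B$ with value in $N$ belongs to exactly one of them. This proves the first claim.

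Now continue a given germ along a maximal open interval of $\mathbb R$, and suppose that this interval has a finite end $x$. For $0\le j\le n$, the cluster set of $f^j(\varphi(y))$ as $y\to x$ is a connected subset of the countable set $f^{-(n-j)}(h_u(x))\cup\{\infty\}$. It is therefore a single point $z_j$.

We have $z_n\in K_u\subset J(f)$. If $z_{j+1}\in J(f)$, then $z_{j+1}$ is not an asymptotic value, so $z_j$ is finite and lies in $J(f)$. Hence $z_0$ is finite. By the first paragraph, $\varphi$ continues past $x$, a contradiction. So the germ continues along all of $\mathbb R$.

As $y\to+\infty$, the point $h_u(y)\in X$ tends to $\infty$, and hence so does $f^j(\varphi(y))$ for each $j\le n$. Thus some $\varphi([y_0,\infty))$ is a connected subset of $X$, and it has a single address $w_+u$. So $\varphi=\psi_{w_+}\circ h_u$ at all large real points. Their germs there agree too, because $X$ contains no precritical point. The same argument applies at $-\infty$.

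For large $r$, the lifts $\psi_{w_\pm}\circ h_u$ are defined on the whole half-strips $\pm\operatorname{Re}\zeta>r$. By compactness, the germs along $[-r-1,r+1]$ define a lift on a thin rectangle. These three lifts agree on their overlaps, and their domains cover $V_{r'}$ for large $r'$. ∎

## 5. Proof of the theorem

Let $a=(s,*)$ and $n\ge0$. Write $s=wu$, where $w$ has length $n$. Let $\varphi^n_a$ be the lift of $h_u$ under $f^n$ that equals $\psi_w\circ h_u$ near the end $*\infty$ of the strip. By Lemma 3 it is defined on some $V_r$. The same lemma shows that, for fixed $u$ and $*$, every germ of a lift at a real point arises from exactly one word $w$. Define
$$K^n_a=\varphi_a^n(\mathbb R_*),\qquad \Gamma(a)=I(f)\cap\bigcup_{n\ge0}K^n_a .$$

Then $K^0_a=K_s$, and $K_a^n$ is an arc to $\infty$ that $f^n$ maps homeomorphically onto $K_u$. By Lemma 1, only its endpoint can fail to escape, and its subarc from any escaping point to $\infty$ is a ray tail. Uniqueness of continuation gives
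$$f\circ\varphi_a^{n+1}=\varphi^n_{\sigma a}, \tag{4}$$
so $f\colon K_a^{n+1}\to K^n_{\sigma a}$ is a bijection.

### The arcs increase

Write $u=Fv$. The map $f$ is conformal near $K_u$ and sends it onto a terminal subarc of $K_v$, preserving left and right sides. So $\theta=h_v^{-1}\circ f\circ h_u$ extends continuously to $\mathbb R_*\setminus\{0\}$ and maps it into $\mathbb R_*$.

Near far points of $\mathbb R_*$, both $\varphi^{n+1}_a\circ\theta$ and $\varphi_a^n$ equal $\psi_w\circ h_u$. By the identity theorem, they agree along all of $\mathbb R_*\setminus\{0\}$. Taking closures gives
$$K^n_a\subset K_a^{n+1}.$$

### Proof of (b)

Let $z\in I(f)$ and fix a sign $*$. For all large $n$, Lemma 1 gives $f^n(z)=h_u(x)$ for a unique $u$ and a unique $x\in\mathbb R_*$. Then $z\in K^n_{(s,*)}$ if and only if $\sigma^ns=u$ and $\varphi^n_{(s,*)}(x)=z$. By Lemma 3, the number of such $s$ is
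$$\deg(f^n,z)=\prod_{j\ge0}\deg(f,f^j(z)),$$
where the equality holds because $f^n(z)\in X$. These sets of addresses increase with $n$ and have constant size, so they stabilise. This proves the count. In particular, $I(f)=\bigcup_a\Gamma(a)$.

The precritical points on $K^n_a$ are critical points of $f^n$ in the bounded set $K^n_a\setminus K_s$. So there are finitely many.

Suppose that $\Gamma(b)$ meets $\beta$. For large $n$, the arcs $K_a^n$ and $K_b^n$ meet, so they lie over the same arc $K_u$. Thus the two addresses agree from position $n$ on. Lifts of a path are unique away from critical points, so $\Gamma(b)$ contains $\beta$ and the precritical points bounding it. The count at a point of $\beta$ now shows that there is exactly one such $b\neq a$, and that it has the opposite sign. If $\beta$ is the terminal piece, it meets $K_s$, so $b$ also has address $s$.

It remains to show that the two rays have nothing else in common. Let $c$ be a precritical point bounding $\beta$, other than the endpoint of $\Gamma(a)$, and let $n$ be large. Near $c$, the set $f^{-n}(K_u)$ is a star with $2\deg(f^n,c)\ge4$ prongs. Each local lift in Lemma 3 fills the sector between two adjacent prongs. The lifts for $a$ and $b$ fill the sectors on opposite sides of $\beta$, so $K^n_a$ and $K_b^n$ continue past $c$ along different prongs.

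They cannot meet again, because $f^{-n}(K_u)$ contains no Jordan curve. Indeed, $f^n$ would map the inside of such a curve onto a bounded open set with boundary in the arc $K_u$, which is impossible.

### Proof of (a)

*The curves are rays.* Let $\Gamma^\circ$ be the union of the arcs $K^n_a$ with their endpoints removed. It is an injective curve on $(0,\infty)$ whose terminal subarcs are ray tails. The union $\bigcup_nK_a^n$ equals $\Gamma^\circ$ unless the arcs stabilise, in which case it also contains the endpoint. So it suffices to show that $\Gamma^\circ$ is maximal.

Let $\Gamma'\supset\Gamma^\circ$ be another curve of this kind, and let $z\in\Gamma'$. Choose a ray tail $\beta\subset\Gamma'$ that meets $K_s$ and contains $z$ as a non-endpoint. For large $n$, the tail $f^n(\beta)$ lies in $X$, and hence in $K_{\sigma^ns}$. So $f^n(z)=f^n(z')$ for some $z'\in\Gamma^\circ$. Since $f^n$ is injective on $\Gamma'$, we get $z=z'$. Thus $\Gamma'=\Gamma^\circ$.

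*The tails.* We only have to trim off non-escaping endpoints, compatibly with $f$. Call $z\in K_s$ *safe* if $\rho(f^j(z),e)\ge1$ for every $j\ge0$ and every non-escaping $e\in K_{\sigma^js}$. The safe points of $K_s$ form a closed set of escaping points, and their images are safe.

All sufficiently large points of $K_s$ are safe, and every escaping point of $K_s$ has a safe iterate. This is trivial if no $K_{\sigma^js}$ contains a non-escaping point. Otherwise let $j$ be the least index for which there is one, $e$. Then $f^k(e)$ is the only non-escaping point of $K_{\sigma^{j+k}s}$, and both claims follow from (2):
$$\rho(f^{j+k}(z),f^k(e))\ge2^k\rho(f^j(z),e).$$

Let $\gamma_s$ be the subarc of $K_s$ from its first safe point to $\infty$. It is a ray tail, and $f(\gamma_s)\subset\gamma_{\sigma s}$. Put
$$\gamma^n_a=K^n_a\cap f^{-n}(\gamma_{\sigma^ns}).$$
These are ray tails, and they increase with $n$. They exhaust $\Gamma(a)$ because each of its points has a safe iterate. Finally, $\gamma_a^0=\gamma_s\subset J_s$, and $f\colon\gamma^{n+1}_a\to\gamma^n_{\sigma a}$ is a bijection by (4).

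### Proof of (c)

For $n=0$, let $\tau_0(a)$ be the first entry of the address of $a$. Now fix $n\ge1$.

A *cylinder* is the set of admissible addresses that begin with a given word. It is order-convex. It has no least or greatest element, because by Lemma 1 the next entry can always be increased or decreased. So cylinders are open, which also gives local constancy for $n=0$.

Let $s=wu$ be admissible, with $w$ of length $n$. Choose $r$ so that both lifts $\varphi_\pm=\varphi^n_{(s,\pm)}$ satisfy Lemma 3(2) on $V_r$. Put
$$U_\pm=\varphi_\pm(V_r\setminus\mathbb R),\qquad T_\pm=U_\pm\cup\gamma^n_{(s,\pm)} .$$
The map $h_u$ is injective on $(\Sigma\setminus\mathbb R)\cup\mathbb R_\pm$. Hence $f^n$, and so also $f$, is injective on $T_\pm$. For the same reason, $U_\pm$ is a simply connected domain containing a collar along the required side of $\gamma^n_{(s,\pm)}$.

The maps $g_\pm=\varphi_\pm\circ h_u^{-1}$ are holomorphic branches of $f^{-n}$ from
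$$\Omega=W\setminus\bigl(K_u\cup h_u(Q_r)\bigr)$$
onto $U_\pm$. The compact set $h_u(Q_r)$ misses $K_u$. By Lemma 2(2), there is a cylinder $C\ni s$ such that every $t\in C\setminus\{s\}$ has the form $t=wv$ with $K_v\subset\Omega$.

Suppose that $t>s$. By (3), $g_+=\psi_w$ near all far points of $K_v$. So $g_+\circ h_v$ is a lift of $h_v$, defined near all of $\mathbb R$, which equals $\psi_w\circ h_v$ near far real points of either sign. By uniqueness of continuation,
$$K^n_{(t,+)}=K^n_{(t,-)}=g_+(K_v)\subset U_+ .$$
Likewise, both arcs lie in $U_-$ if $t<s$. Therefore the single set $T_+$ serves as $\tau_n(b)$ for all $b$ in
$$\{b\in C\times\{-,+\}:b>(s,-)\},$$
and $T_-$ serves for all $b$ in
$$\{b\in C\times\{-,+\}:b<(s,+)\}.$$
These two open sets partition $C\times\{-,+\}$.

Every admissible address $s$ lies in a cylinder $C$ obtained in this way. Any two cylinders are nested or disjoint, and each lies in only finitely many others. So the maximal cylinders of this family partition $\operatorname{Addr}(f)$. For each maximal cylinder, choose one address $s$ that produces it, and define $\tau_n$ there to be $T_+$ or $T_-$ as above. Then $\tau_n$ is locally constant on $\operatorname{Addr}(f)_\pm$. This completes the proof. ∎

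**Remark.** The branches can also be made composable, as in [P1, Theorem 4.6]. Put
$$\tau_n'(a)=\bigcap_{j=0}^nf^{-j}\bigl(\tau_{n-j}(\sigma^ja)\bigr).$$
Then $f(\tau'_n(a))\subset\tau'_{n-1}(\sigma a)$, and $\tau_n'$ is locally constant because $\sigma$ is continuous. Each $\tau_n(a)$ contains $\gamma_a^n\cup\varphi^n_a(N\setminus\mathbb R)$ for some neighbourhood $N$ of $\mathbb R$ in $\Sigma$. By (4), so does $\tau'_n(a)$. It therefore still contains $\gamma^n_a$ and a collar on the required side.
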